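# On semi-stable models for the Drinfeld–Lafforgue–Vinberg degeneration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resolve the singularities of the Drinfeld–Lafforgue–Vinberg degeneration $\mathrm{VinBun}_G$, for every split reductive group $G$ and every smooth projective curve over an arbitrary ring. The resolution is an explicit sequence of weighted blow-ups along the defect strata. It is log smooth over the parameter space, simultaneously in all characteristics. The same construction resolves Drinfeld's compactifications of $\mathrm{Bun}_P$. As an application, we obtain projective log resolutions and semi-stable reduction over every quasi-compact open substack.

## 1. Introduction

### 1.1. Motivation and main results

Let $C$ be a smooth projective curve with geometrically connected fibers over a ring $\Lambda$. Let $G$ be a split reductive group with maximal torus $T$ and simple roots $(\alpha_i)_{i\in I}$. The Drinfeld–Lafforgue–Vinberg degeneration is a morphism of algebraic stacks
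$$t=(t_i):\mathrm{VinBun}_G\longrightarrow \mathbb A^I$$
with general fiber $\mathrm{Bun}_G$. Its quotient $\overline{\mathrm{Bun}}_G=[\mathrm{VinBun}_G/T]$ is Drinfeld's compactification of the diagonal of $\mathrm{Bun}_G$; see [Sc]. For a parabolic subgroup $P$ there are also Drinfeld's compactifications $\overline{\mathrm{Bun}}_P$ and $\widetilde{\mathrm{Bun}}_P$ of $\mathrm{Bun}_P$; see [BG]. These stacks are basic to the geometric Langlands program. They are singular in general, and $\mathrm{VinBun}_G$ is singular already for $\mathrm{SL}_2$.

**Problem 1.1.** *Resolve these stacks for all $G$, uniformly in the characteristic, and find semi-stable models for the degenerations of $\mathrm{Bun}_G$ defined by $t$.*

For $\mathrm{GL}_n$ and a Borel subgroup one has Laumon's resolution. Campbell [Ca, §1.2] notes that it is unclear how to extend it to other groups. He constructs a resolution by stable maps instead, which is not schematic. We know of no earlier construction of a resolution of $\mathrm{VinBun}_G$. Previous results are listed in §2.4.

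Let $\mathfrak M$ be one of $\mathrm{VinBun}_G$, $\overline{\mathrm{Bun}}_P$, $\widetilde{\mathrm{Bun}}_P$. Put $B=\mathbb A^I_\Lambda$ in the first case. In the other two cases put $B=\operatorname{Spec}\Lambda$, so that there are no functions $t_i$. The stack $\mathfrak M$ has an open *defect-free locus* $\mathfrak M^\circ$, whose complement is the union of the *defect strata* (§2.3). The *interior* of $\mathfrak M$ is the part of $\mathfrak M^\circ$ where all $t_i$ are invertible. It equals $t^{-1}(\mathbb G_m^I)$ in the first case and $\mathrm{Bun}_P$ in the others.

We call a stack over $\mathfrak M$ *log smooth over $B$* if the following hold on smooth charts.

- It is smooth over $\Lambda$, and the complement $\partial$ of the preimage of the interior is a relative simple normal crossings divisor.
- Each $t_i$ is locally a unit times a monomial in the equations of $\partial$.
- The forms $d\log t_i$ are linearly independent in every fiber of $\Omega^1_{/\Lambda}(\log\partial)$.

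Our main result is the following.

**Theorem 1.2.** *There is a proper morphism $\pi:\mathfrak M^{\log}\to\mathfrak M$, an isomorphism over $\mathfrak M^\circ$, such that $\mathfrak M^{\log}$ is log smooth over $B$. Over each quasi-compact open substack, $\pi$ is a finite sequence of weighted blow-ups. Their centers are supported on the strict transforms of the closures of the defect strata.*

Weighted blow-ups introduce finite diagonalizable stabilizers. These can be removed.

**Theorem 1.3.** *For every quasi-compact open $\mathfrak U\subset\mathfrak M$ there is a projective morphism $\mathfrak N\to\mathfrak U$, an isomorphism over the interior, with $\mathfrak N$ log smooth over $B$. If $\mathfrak U\subset\mathrm{VinBun}_G$ is $T$-stable, this morphism descends to a log resolution of $[\mathfrak U/T]\subset\overline{\mathrm{Bun}}_G$.*

For $c\in\mathbb N^I$, let $\mathfrak U_c\to\mathbb A^1$ be the base change of $\mathfrak U\subset \mathrm{VinBun}_G$ along $z\mapsto(z^{c_i})_i$.

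**Corollary 1.4.** *For every quasi-compact open $\mathfrak U\subset\mathrm{VinBun}_G$ and every $c$, there are an integer $d\ge1$ and a projective morphism $\mathfrak U^{\rm ss}\to\mathfrak U_{dc}$ which is an isomorphism over $z\neq0$. The stack $\mathfrak U^{\rm ss}$ is smooth over $\Lambda$, and its fiber over $z=0$ is a relative simple normal crossings divisor with all multiplicities one.*

**Remark 1.5.**

1. Over a field of characteristic zero, models as in Theorem 1.3 exist by functorial resolution. General resolution theorems over fields of positive characteristic were announced in 2026; see [Ti] and [JS]. We do not use them. Resolution over each field separately does not give a model that is smooth over $\mathbb Z$.
2. The image of $\pi$ is the closure of $\mathfrak M^\circ$.
3. We do not give a moduli description of $\mathfrak N$, and we do not make $d$ explicit.

### 1.2. Strategy of the proof

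There are three steps.

First, near a point with defect, $\mathfrak M$ is smoothly equivalent to an affine cone $W$ whose vertex locus $W^0$ is the defect stratum. For $\mathrm{SL}_2$, one may picture the matrices of polynomials $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with constant determinant, where $a$ is monic of degree $n$ and $\deg b,\deg c<n$. The vertex locus is $b=c=0$. These cones come from the zastava spaces of [FFKM], [BFGM] and the local models of Schieder [Sc], and so does the contracting action. We compare them with $\mathfrak M$ by a locality argument of the kind used in [Dr].

Second, we show that the filtration defined by the grading of $W$ is intrinsic. It therefore descends to $\mathfrak M$, although the grading does not. This is the main new point (Proposition 4.3).

Third, the weighted blow-up of this filtration has the smooth cover $(W\setminus W^0)\times\mathbb A^1$. The scheme $W\setminus W^0$ has singularities of the same kind as $\mathfrak M$, but of smaller type, so we can argue by induction. The center $W^0$ may be singular, and this plays no role. Inductions of this form are classical for determinantal varieties [Va]. Yang–Zachos–Zhao [YZZ] use one, keeping track of the exceptional parameters as we do, to obtain semi-stable models of Shimura varieties.

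### 1.3. Organization

Part 1 introduces a class of mapping stacks containing our three examples (§2) and constructs their local models (§3). Part 2 defines the centers (§4) and proves Theorem 1.2 (§5). Part 3 deduces Theorem 1.3 and Corollary 1.4.

# Part 1. Mapping stacks and local models

## 2. Mapping stacks

Until the proof of Theorem 1.2, we assume that $\Lambda$ is finitely generated over $\mathbb Z$.

### 2.1. Conical data

Let $H$ be a split reductive group and $T$ a split torus. Let $B=\mathbb A^I$, with $T$ acting on each coordinate by a character; the set $I$ may be empty. Let $V$ be an affine $\Lambda$-scheme of finite type with an action of $H\times T$. Let $t:V\to B$ be $H$-invariant and $T$-equivariant, and let $\sigma$ be a section of $t$.

For $J\subset I$, let $B_J\subset B$ be the open set where $t_i\ne0$ for all $i\in J$. For a geometric point $b$, put $J(b)=\{i:b_i\neq0\}$.

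A cocharacter $\lambda$ of $H\times T$ determines opposite parabolic subgroups $Q^\pm=U^\pm\rtimes L$ of $H$. On $Q^\pm$, the conjugation $c_s^\pm(h)=\lambda(s)^{\pm1}h\lambda(s)^{\mp1}$ extends to $s=0$.

**Definition 2.1.** These data are *conical* if $V^\circ=H\sigma(B)$ is $T$-stable and if, for each $J\subset I$, we are given a cocharacter $\lambda$, a split reductive subgroup $L'\subset L$ and a function $\delta$ on $V$ with the following properties.

- **(C1)** The action of $\lambda$ on $V$ extends to an action $(s,v)\mapsto s\cdot v$ of the multiplicative monoid $\mathbb A^1$. The section $\sigma$ is $\lambda$-equivariant, and $t_i$ has weight zero exactly when $i\in J$.
- **(C2)** The function $\delta$ is a $\lambda$-invariant eigenfunction of $L\times T$. Put $K=U^+\rtimes L'$. The map $K\times B_J\to V$, $(h,b)\mapsto h\sigma(b)$, is an open immersion with image $V_\delta=\{\delta\neq0\}$.
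- **(C3)** If $J(b)=J$, the stabilizer of $\sigma(b)$ in $H$ is contained in $Q^-$.

Write $q(v)=0\cdot v$ for the retraction onto the fixed locus $V^\lambda$. For $s\in\mathbb A^1$, $u\in Q^+$ and $p\in Q^-$, we have
$$s\cdot(uv)=c_s^+(u)(s\cdot v),\qquad p(s\cdot v)=s\cdot(c_s^-(p)v).\tag{2.1}$$
Taking $s=0$ shows that $\delta=\delta\circ q$ is $U^+$-invariant and that $U^-$ acts trivially on $V^\lambda$.

By (C2) for $J=\emptyset$ and $H$-equivariance, the map $H\times B\to V$ is smooth. Hence $V^\circ$ is open and smooth over $B$. Moreover, $[V^\circ/H]$ is the classifying stack over $B$ of the smooth group scheme $\operatorname{Stab}(\sigma)$.

**Definition 2.2.** Let $\mathfrak M$ be the stack of maps $C\to[V/H]$ that send the generic point of every geometric fiber into $[V^\circ/H]$. The *defect locus* of such a map is the complement of the preimage of $[V^\circ/H]$. Let $\mathfrak M^\circ$ be the open substack where the defect locus is empty.

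The stack $\mathfrak M$ is open in a stack that is affine and of finite type over $\mathrm{Bun}_H$. It carries a $T$-action and, since $C$ is proper, a morphism $t:\mathfrak M\to B$.

### 2.2. The examples

**Proposition 2.3.** *The stacks $\mathrm{VinBun}_G$, $\overline{\mathrm{Bun}}_P$ and $\widetilde{\mathrm{Bun}}_P$ come from conical data over $\mathbb Z$.*

*Proof.* We first explain how to obtain $\delta$. Suppose that (C1) holds and that $K\times B_J\to V$ is an open immersion with image $O$. Suppose also that $V^\lambda$ is a flat affine monoid with unit group $O\cap V^\lambda$, on which $L\times T$ acts by two-sided multiplication by units. Embed $V^\lambda$ as a closed submonoid of a matrix algebra, and put $\delta=\det\circ q$. Then $V_\delta=q^{-1}(O)$. This equals $O$, because $O$ is open and stable under $\mathbb A^1$. Thus (C2) holds.

(1) For $\mathrm{VinBun}_G$, we have $H=G\times G$, and $V$ is the Vinberg monoid. It is flat over $\mathbb Z$, with unit group $(G\times T)/Z_G$; see [Zh], [Na, §2.1]. We use the following facts about its geometric fibers ([DG, Appendix D], [Sc, §2.1]).

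- The section $\sigma$ is the monoid homomorphism with $\sigma((\alpha_i(h))_i)=(h^{-1},h)$ for $h\in T$.
- The set $V^\circ$ is open, $T$-stable and smooth over $B$ of relative dimension $\dim G$.
- Let $P=MU_P$ be the standard parabolic subgroup attached to $J$, and let $e=\sigma(1_J)$, where $1_J$ is the indicator vector of $J$. The stabilizer of $e$ is $P\times_MP^-$.

Choose a cocharacter $\nu$ of $T$ such that $\langle\alpha_i,\nu\rangle$ is zero for $i\in J$ and positive otherwise. Put $\lambda=(\nu^{-1},\nu,\nu^2)$. Then
$$s\cdot v=z(s)\,v\,z(s),\qquad z(s)=\sigma\big((s^{\langle\alpha_i,\nu\rangle})_i\big).$$
This gives (C1), with $q(v)=eve$. We have $Q^+=P^-\times P$. Take $L'=1\times M$, so that $K=U_P^-\times P$.

Let $J(b)=J'\supset J$, with corresponding groups $P'$ and $M'$. The stabilizer of $\sigma(b)$ is conjugate under $T\times T$ to $P'\times_{M'}P'^-$. For $J'=J$ this gives (C3).

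The group $P'\times_{M'}P'^-$ meets $K$ trivially. Indeed, both entries of an element of the intersection lie in $P'\cap P'^-=M'$. They are therefore equal, and so lie in $U_P^-\cap P=1$. On geometric fibers, $K\times B_J\to V^\circ$ is thus a monomorphism of smooth varieties of equal dimension, hence an open immersion. By flatness it is an open immersion over $\mathbb Z$.

Finally, $V^\lambda=eVe$ is a monoid with identity $e$. Put $M_1=(M\times T)/Z_G$. On each geometric fiber, $q$ maps the dense subset $U_P^-M_1U_P$ of $V$ onto $eM_1$. This is a closed and dense subgroup of the unit group of $eVe$, hence the whole unit group. It equals $O\cap V^\lambda$, since $M_1=\sigma(\mathbb G_m^I)M$.

(2) For $\widetilde{\mathrm{Bun}}_P$ let $P_0=U_P$, and for $\overline{\mathrm{Bun}}_P$ let $P_0=[P,P]$. Put $M_0=P/P_0$ and $H=G\times M_0$. The torus is trivial, $B$ is a point, and $\sigma$ is the base point of $G/P_0$.

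The scheme $V=\operatorname{Spec}\mathbb Z[G/P_0]$ contains $G/P_0$ as an open subscheme. It is of finite type and its formation commutes with base change. These are standard consequences of good filtrations and Kempf vanishing [Do], [Ja]: the associated graded ring is the ring of sections of a finitely generated monoid of dominant line bundles on a flag variety of $H$.

With $\nu$ as above, let $\lambda$ act on $G/P_0$ by conjugation by $\nu^{-1}$, and take $L'=1\times M_0$. Then $O=U_P^-\times M_0$ is the big cell, and $\lambda$ contracts its first factor. Since $\mathbb Z[V]\subset\mathbb Z[O]$, condition (C1) follows. The stabilizer of $\sigma$ is $P\subset P\times M_0=Q^-$, which gives (C3).

The subring $\mathbb Z[V^\lambda]\subset\mathbb Z[M_0]$ is stable under left and right translation, and the inclusion remains injective modulo every prime. So it is a sub-bialgebra. Thus $V^\lambda$ is a monoid, and its dense open subgroup $M_0$ is its unit group. ∎

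### 2.3. The defect

Let $k$ be an algebraically closed field over $\Lambda$. For $b\in B(k)$, we use the data attached to $J(b)$ and put $e=\sigma(b)\in V^\lambda(k)$.

**Lemma 2.4.** *Let $h\in H(k)$.*

1. *We have $he\in V^\lambda$ if and only if $h\in Q^-$.*
2. *We have $\delta(he)\neq0$ if and only if $h\in U^+Q^-$.*
3. *For $v$ in the closure of $Le$, we have $\delta(hv)\delta(e)=\delta(he)\delta(v)$.*

*Proof.* The "if" statements follow from (2.1). So does (3) for $h\in U^+Q^-$ and $v\in Le$, and its general case follows by density.

If $he\in V^\lambda$, then $U^-$ fixes $he$. By (C3), $U^-\subset hQ^-h^{-1}$. The unipotent radical of $Q^-$ has only one fixed point on $H/Q^-$, so $h\in Q^-$.

If $\delta(he)\ne0$, then $he\in Ke$ by (C2). By (C3), $h\in KQ^-=U^+Q^-$. ∎

For a finite nonempty set $S\subset C(k)$, let $\mathcal O_S$ be the semi-local ring of $C_k$ at $S$. Torsors over $\mathcal O_S$ under $H$, $Q^-$ or $K$ are trivial, since they reduce to a Borel subgroup by Steinberg's theorem.

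Let $m\in\mathfrak M(k)$ lie over $b$. Over $\mathcal O_S$ it is given by some $\gamma\in V(\mathcal O_S)$, which generically lies in $He$. By (C3) this gives a rational map to $H/Q^-$. The map extends to $\operatorname{Spec}\mathcal O_S$ and lifts to $H$. Hence
$$\gamma=hv,\qquad h\in H(\mathcal O_S),\quad v\in \overline{Le}(\mathcal O_S)\subset V^\lambda(\mathcal O_S).\tag{2.2}$$

By Lemma 2.4(1), $v$ is unique up to $Q^-(\mathcal O_S)$. So the divisors of the functions $\delta(v)$ glue to an effective divisor $D(m)$ on $C_k$. By the same lemma, its support is the defect locus.

**Definition 2.5.** The *type* of $m$ is $(|I\setminus J(b)|,\deg D(m))$ if $D(m)\neq0$, and $(0,0)$ otherwise. Types are well ordered lexicographically. The *defect strata* are the loci of constant nonzero type.

The type is invariant under $T$, because $\delta$ is an eigenfunction.

### 2.4. Previous results

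| Space | Setting | Result and construction |
|---|---|---|
| Drinfeld's compactification, Borel case | $\mathrm{GL}_n$ | Laumon: resolution by flags of subsheaves; small by Kuznetsov [Ku] |
| Quasi-maps to the full flag variety | any $G$, genus $0$ | Feigin–Finkelberg–Kuznetsov–Mirković [FFKM]: resolution by stable maps |
| Drinfeld's compactification, Borel case | any $G$, any genus | Campbell [Ca]: non-schematic resolution with normal crossings, by stable maps |
| Maps to $\mathbb P^n$ or a Grassmannian | genus $0$ | Hu–Lin–Shao [HLS], Shao [Sh]: normal crossings compactifications, by blowing up Quot schemes |
| $\mathrm{VinBun}_G$ | any $G$, any genus | Schieder [Sc]: defect stratification, local models and nearby cycles |

## 3. Local models

From now on a *point* has values in an algebraic closure $k$ of a finite field. Our schemes are Jacobson, so such points suffice. We write $\widehat{\mathcal O}_x$ for the completed strict henselization at a point $x$.

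An *Artin ring* $R$ is an Artin local $\Lambda$-algebra with residue field $k$. Let $\mathcal O_S(R)$ be the semi-local ring of $C_R$ at $S$. A *germ* is an element $\gamma\in V(\mathcal O_S(R))$ with $t(\gamma)\in B(R)$. An $R$-point of $\mathfrak M$ determines a germ once its torsor is trivialized over $\mathcal O_S(R)$.

### 3.1. The cones

Fix $J$. Let $Y$ be the stack of maps $C\to[V/K]$ that generically land in $[V_\delta/K]=B_J$ on every geometric fiber. It maps to $\mathfrak M$. Its objects have no nontrivial automorphisms, so it is an algebraic space locally of finite type.

The space $Y$ is separated. Indeed, suppose that two points over a discrete valuation ring agree generically. They have the same image in $B$, so they are isomorphic outside the zero loci of $\delta$, as well as on the generic fiber. The isomorphism extends over the remaining set of codimension two by normality.

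Outside the zero locus of $\delta$, a point of $Y$ is just a constant map to $B_J$. Zariski gluing therefore gives a bijection
$$\{y\in Y(R):\delta\text{ vanishes only over }S\}\simeq\{\text{germs }\gamma:\delta(\gamma)\not\equiv0 \bmod \mathfrak m_R\}/K(\mathcal O_S(R)).\tag{3.1}$$

By (2.1), the monoid $\mathbb A^1$ acts on $[V/K]$, and hence on $Y$. On germs the action is $\gamma\mapsto s\cdot\gamma$. The map $Y\to\mathfrak M$ is $\mathbb G_m$-equivariant, where $\mathbb G_m$ acts on $\mathfrak M$ through the $T$-component of $\lambda$.

**Lemma 3.1.** *Let $y$ be a point of $Y$ whose divisor of $\delta$ has degree $n>0$. Then the type of $y$ is at most $(|I\setminus J|,n)$, with equality if and only if $0\cdot y=y$.*

*Proof.* If $J(t(y))$ strictly contains $J$, then the type is smaller, and $y$ is not fixed by (C1). So assume $J(t(y))=J$. Represent $y$ by a germ $\gamma=hv$ as in (3.1) and (2.2). Lemma 2.4(3) gives
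$$\operatorname{div}\delta(\gamma)=D(y)+\operatorname{div}\delta(he).$$
This proves the inequality.

If equality holds, then $h\in(U^+Q^-)(\mathcal O_S)$ by Lemma 2.4(2). So $\gamma$ is $K$-equivalent to a germ in $V^\lambda$, and $y$ is fixed. Conversely, a fixed point is represented by $q(\gamma)$, for which we may take $h=1$. ∎

**Proposition 3.2.** *Let $y=0\cdot y$ have type $\tau\neq(0,0)$. There is an étale $\mathbb A^1$-equivariant neighborhood*
$$W=\operatorname{Spec}A\longrightarrow Y,\qquad A=\bigoplus_{j\ge0}A_j,$$
*of $y$. The type equals $\tau$ on $W^0=V(A_{>0})$ and is smaller than $\tau$ on $W^*=W\setminus W^0$.*

*Proof.* We use Sumihiro's theorem in the form proved in [AHR]. Let a torus act on a quasi-separated algebraic space, locally of finite presentation over a base. Then a fixed point whose residue field is finite over that of the base has an equivariant affine étale neighborhood.

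This gives $(\operatorname{Spec}A,w)\to(Y,y)$ with $A$ graded by $\mathbb Z$. The monoid $\mathbb A^1$ acts on the infinitesimal neighborhoods of $y$, so their rings have only nonnegative weights. Hence a generator of $A$ of negative weight vanishes in the local ring at $w$. Its annihilator is homogeneous, so it contains an element of $A_0$ that is nonzero at $w$. After inverting these finitely many elements, $A$ is nonnegatively graded. The map to $Y$ is $\mathbb A^1$-equivariant because $Y$ is separated.

The degree of the divisor of $\delta$ is locally constant, so we may assume it is constant on $W$. A point of $W$ above a fixed point of $Y$ has finite $\mathbb G_m$-orbit, and so lies in $W^0$. Now apply Lemma 3.1. ∎

We call such a $W$ a *cone of type $\tau$*.

### 3.2. Versal families

**Definition 3.3.** A morphism $f:X\to\mathfrak M$, with $X$ locally of finite type, is *versal* if it has the following lifting property. Let $R'\to R$ be a small extension of Artin rings and let $\xi\in X(R)$. Let $S$ be a finite nonempty set containing the defect locus of $f(\xi)$. Trivialize the torsor over $\mathcal O_S(R)$, and let $\gamma'$ be a germ over $R'$ lifting the resulting germ. Then $\gamma'$ is the germ of some lift $\xi'\in X(R')$, in a trivialization lifting the given one.

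A scheme that is smooth over a versal $X$ is again versal.

**Lemma 3.4.** *The identity of $\mathfrak M$ and the map $Y\to\mathfrak M$ are versal. A versal scheme without defect is smooth over $B$.*

*Proof.* Put $b'=t(\gamma')$, and spread the lift $\gamma'$ out to an affine neighborhood $\mathcal N$ of $S$. In the case of $Y$, the $K$-reduction lifts over $\mathcal N$ because $H/K$ is smooth. In that case we also shrink $\mathcal N$ so that $\delta$ has no zeros on $\mathcal N\setminus S$.

On the affine curve $C\setminus S$, the point $\xi$ lands in $[V^\circ/H]$, respectively $[V^\circ/K]$. These stacks are smooth over $B$, so this map lifts over $b'$.

The two lifts are isomorphic, as lifts, on $\mathcal N\setminus S$. For $\mathfrak M$, they are deformations of one torsor under a smooth group over an affine scheme. For $Y$, both are the constant map $b'$ to $B_J$. Gluing gives $\xi'$.

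For the last assertion, a germ in $V^\circ$ lifts over any lift $b'$ of its image in $B$. Versality then gives the infinitesimal criterion for smoothness. ∎

Two morphisms $X\to\mathfrak M$ *agree near the defect* if they induce the same map to $B$, and the maps $C_X\to[V/H]$ are isomorphic on an open set containing both defect loci. Such morphisms define the same types on $X$.

**Proposition 3.5.** *Let $X$ be a versal scheme and $x$ a point of type $\tau\ne(0,0)$. There are a cone $W$ of type $\tau$ and smooth morphisms*
$$X\longleftarrow X'\longrightarrow W$$
*such that $x$ lies in the image of $X'$ and the two maps $X'\to\mathfrak M$ agree near the defect.*

*Proof.* Let $S$ be the defect locus of $x$ and put $J=J(t(x))$. We freely pass to étale neighborhoods.

*Step 1: a trivialization.* By [DS, Theorem 1], the $H$-torsor reduces to a Borel subgroup étale locally on $X$. It is therefore trivial on a Zariski neighborhood of $S$ in $C_X$. There the family is given by a map $\gamma$ to $V$.

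Write $\gamma_x=hv$ as in (2.2). After translation by a constant, $h$ takes values in the big cell of $H$, which is open in an affine space. So $h$ extends to a neighborhood of $S$ in $C_X$. Changing the trivialization, we may assume $\gamma_x=v$. By (3.1), $v$ defines a fixed point $y\in Y$, of type $\tau$.

*Step 2: a map to $Y$.* Consider the linear map
$$\rho:\operatorname{Lie}H\otimes\mathcal O_S\longrightarrow T_y(Y/\Lambda),\qquad\theta\longmapsto[(1+\epsilon\theta)v].$$
Choose $\theta_1,\dots,\theta_l$ whose images span its image. Using the big cell again, choose a map $g$ from a neighborhood of $S\times\{0\}$ in $C_X\times\mathbb A^l$ to $H$. We require that $g=1$ on the zero section and that its partial derivatives there restrict over $x$ to the $\theta_i$.

The zero scheme of $\delta(g\gamma)$ is quasi-finite over $X\times\mathbb A^l$ near $S\times\{0\}$. Over an étale neighborhood $(X',x')$ of $(x,0)$, it has an open and closed part $D$ that contains $S$ and is finite over $X'$. Remove the other zeros from the domain $\mathcal N$ of $g\gamma$. Shrink $X'$ so that it maps to $B_J$ and so that $\mathcal N$ contains the defect locus; the latter is possible because $C$ is proper.

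Now glue $g\gamma:\mathcal N\to[V/K]$ to the constant map $C_{X'}\setminus D\to B_J$. We obtain $\varphi:X'\to Y$ with $\varphi(x')=y$. By construction, the two maps $X'\to\mathfrak M$ agree near the defect.

*Step 3: smoothness at $x'$.* Let $R'\to R$ be a small extension with kernel $(\epsilon)$. Let $\xi\in X'(R)$ be centered at $x'$, and let $\eta\in Y(R')$ lift $\varphi(\xi)$. Represent $\eta$ by a germ lifting $(g\gamma)_\xi$.

Since $X'$ is smooth over $X$, it is versal. So there is a lift $\xi'$ of $\xi$ such that this germ equals $(1+\epsilon\theta)(g\gamma)_{\xi'}$ for some $\theta$. The lifts of $\varphi(\xi)$ form a torsor under $T_y(Y/\Lambda)$, and $\eta-\varphi(\xi')=\rho(\theta)$. Write $\rho(\theta)=\sum a_i\rho(\theta_i)$. Translating $\xi'$ by $\epsilon(a_i)_i$ in the direction of $\mathbb A^l$ gives a lift of $\xi$ that maps to $\eta$.

Thus $\varphi$ is smooth at $x'$. Shrink $X'$, and replace it by $X'\times_YW$ for a cone $W$ at $y$. ∎

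It follows that the type is upper semi-continuous on a versal scheme $X$. The loci $X_{\le\tau}$ and $X_{<\tau}$ are open. If $X$ is of finite type, only finitely many types occur.

# Part 2. The resolution

## 4. The centers

Let $f:X\to\mathfrak M$ be a morphism from a scheme of finite type. Let $x$ be a point with nonempty defect locus $S$. We use the action of $\mathbb A^1$ on $V$ attached to $J(t(x))$.

**Definition 4.1.** Let $R$ be an Artin ring and $s\in\mathfrak m_R$. A point $\xi\in X(R)$ centered at $x$ is *$s$-contracted* if, in some trivialization, its germ at $S$ has the form $s\cdot\gamma$ for a germ $\gamma$. For $n\geq1$, put
$$\mathfrak a_n(x)=\{\phi\in\widehat{\mathcal O}_x:\ \xi^*\phi\in s^nR\text{ for all }R,\ s\text{ and all }s\text{-contracted }\xi\}.$$

These ideals decrease with $n$ and satisfy $\mathfrak a_m\mathfrak a_n\subset\mathfrak a_{m+n}$.

**Lemma 4.2.** *The ideals $\mathfrak a_n(x)$ are unchanged if $f$ is replaced by a map that agrees with it near the defect, or by its translate under a map $X\to T$. They commute with smooth pull-back.*

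*Proof.* The first assertion is immediate from the definition and the fact that $T$ commutes with $H$ and $\lambda$.

Let $(X',x')\to(X,x)$ be smooth, so that $\widehat{\mathcal O}_{x'}=\widehat{\mathcal O}_x[[z_1,\dots,z_l]]$. A point of $X'$ is $s$-contracted exactly when its image in $X$ is. Hence $\mathfrak a_n(x)\widehat{\mathcal O}_{x'}\subset\mathfrak a_n(x')$.

Conversely, let $\sum\phi_\beta z^\beta\in\mathfrak a_n(x')$, and let $\xi\in X(R)$ be $s$-contracted. Test on the induced point of $X'$ with values in $R[z]/(z)^N$. This gives $\xi^*\phi_\beta\in s^nR$ for $|\beta|<N$. So every $\phi_\beta$ lies in $\mathfrak a_n(x)$. ∎

**Proposition 4.3.** *Let $W=\operatorname{Spec}A$ be a cone and $w$ a point of $W^0$. Then $\mathfrak a_n(w)=A_{\ge n}\widehat{\mathcal O}_w$.*

*Proof.* Let $y$ be the image of $w$ in $Y$. Since $y$ is fixed, its defect locus $S$ is the zero locus of $\delta$. So (3.1) applies to all points centered at $y$.

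Let $\phi\in\mathfrak a_n(w)$. The ring $\widehat{\mathcal O}_w/\mathfrak m^N$ is graded; let $\phi_j$ be the components of $\phi$ in it. Put $R=(\widehat{\mathcal O}_w/\mathfrak m^N)[s]/(s^n)$, and let $\iota\in W(R)$ be the tautological point. The point $s\cdot\iota$ is $s$-contracted, and it pulls $\phi$ back to $\sum_j\phi_js^j$. Hence $\phi_j=0$ for $j<n$. As $N$ is arbitrary, $\phi\in A_{\ge n}\widehat{\mathcal O}_w$.

For the converse, let $\xi\in W(R)$ be $s$-contracted and centered at $w$. Represent its image in $Y$ by a germ $\gamma_1$ whose reduction $\bar\gamma_1$ lies in $V^\lambda$. By assumption,
$$h\gamma_1=s\cdot\gamma$$
for a germ $\gamma$ and some $h\in H(\mathcal O_S(R))$.

Modulo $\mathfrak m_R$, this says that $\bar h\bar\gamma_1=q(\bar\gamma)$ lies in $V^\lambda$. Since $\bar\gamma_1$ generically lies in $Le$, Lemma 2.4(1) gives $\bar h\in Q^-(\mathcal O_S)$. Therefore $h$ takes values in the open set $Q^-U^+$. Write $h=pu$ accordingly. By (2.1),
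$$u\gamma_1=s\cdot\gamma_2,\qquad \gamma_2=c_s^-(p^{-1})\gamma.$$

The element $\gamma_2$ is a germ, and $\delta(\gamma_2)=\delta(\gamma_1)$. By (3.1) it defines a point $\eta\in Y(R)$. Since $u\in K(\mathcal O_S(R))$, the image of $\xi$ in $Y$ is $s\cdot\eta$.

Choose $N$ with $s^N=0$, and consider the map
$$\operatorname{Spec}R[a]/(a^N)\longrightarrow Y$$
given by $a\cdot\eta$. It is centered at $y$, so it lifts uniquely to a map to $W$ centered at $w$. By uniqueness, the lift is $\mathbb G_m$-equivariant and specializes to $\xi$ at $a=s$. By equivariance, it pulls $A_j$ back into $Ra^j$. Hence $\xi^*A_{\ge n}\subset s^nR$. ∎

**Corollary 4.4.** *Let $X$ be versal and $\tau\ne(0,0)$. There are unique coherent ideals $\mathcal I_n^\tau$ on $X_{\le\tau}$ whose completions are $\mathfrak a_n(x)$ at points of type $\tau$ and the unit ideal at all other points. They have the invariance properties of Lemma 4.2. In particular, they are defined on $\mathfrak M_{\le\tau}$ and are $T$-invariant.*

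*Proof.* Uniqueness is clear. By uniqueness and Lemma 4.2, existence is local in the smooth topology. Proposition 3.5 then reduces it to the case of a cone of type $\tau$. There $A_{\ge n}$ has the required completions by Proposition 4.3, and it is the unit ideal on $W^*$. ∎

## 5. Log smooth resolution

### 5.1. The sequence of blow-ups

Let $(\mathcal I_n)$ be a decreasing multiplicative sequence of ideals, with $\mathcal I_n=\mathcal O$ for $n\le0$. Suppose that $\mathcal R=\bigoplus_{n\in\mathbb Z}\mathcal I_ns^{-n}$ is of finite type. The *weighted blow-up* ([QR]; see also [ATW]) is
$$\big[(\operatorname{Spec}\mathcal R\setminus V(\mathcal R_{>0}))/\mathbb G_m\big].$$
It is proper, is an isomorphism outside $V(\mathcal I_1)$, and commutes with flat base change. Its exceptional divisor is $s=0$, and its relative coarse space is $\operatorname{Proj}\bigoplus_{n\geq0}\mathcal I_n$.

Let $X$ be a versal scheme of finite type, or a quasi-compact open substack of $\mathfrak M$. Choose nonzero types $\tau_1>\dots>\tau_r$, including all nonzero types that occur on $X$. We define
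$$X=X_0\longleftarrow X_1\longleftarrow\cdots\longleftarrow X_r\tag{5.1}$$
as follows. The map $X_{j-1}\to X$ is an isomorphism over $X_{\le\tau_j}$. For each $n$, take the schematic closure of $V(\mathcal I_n^{\tau_j})$ in $X_{j-1}$. The ideals of these closures form the $j$-th center, and $X_j$ is its weighted blow-up.

The construction commutes with smooth pull-back. A type that does not occur contributes the identity map.

**Proposition 5.1.**

1. *Locally in the smooth topology, each center in (5.1) is trivial or is the pull-back of $(A_{\ge n})$ under a smooth map to a cone. In particular, its algebra $\mathcal R$ is of finite type, so (5.1) is defined.*
2. *The stack $X_r$ has a smooth cover by schemes $Z$ with smooth morphisms $(t',s):Z\to\mathbb A^I\times\mathbb A^r$. On $Z$, the pull-back of the $j$-th exceptional divisor is $s_j=0$, and*
$$t_i=t_i'\prod_{j=1}^rs_j^{a_{ij}}\qquad\text{for some integers }a_{ij}\ge0.\tag{5.2}$$

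*Proof.* A type that does not occur is accounted for by replacing $Z$ with $Z\times\mathbb G_m$. So the assertion does not depend on the list of types. It is local on $X$ in the smooth topology and is inherited by schemes smooth over $X$.

We use induction on the largest type $\tau$ occurring on $X$. If $\tau=(0,0)$, then $X$ is smooth over $B$ by Lemma 3.4, and we are done. Otherwise, the assertion holds on $X_{<\tau}$ by induction. By Proposition 3.5 and Corollary 4.4, it remains to treat a cone $X=W=\operatorname{Spec}A$ of type $\tau=\tau_1$.

Sending $\phi\in A_j$ to $\phi s^{-j}$ defines an isomorphism
$$A[s]\xrightarrow{\ \sim\ }\bigoplus_{n\in\mathbb Z}A_{\ge n}s^{-n}.$$
Hence $X_1=[(W^*\times\mathbb A^1)/\mathbb G_m]$, and the map to $W$ is induced by $(w,s)\mapsto s\cdot w$. On the smooth cover $W^*\times\mathbb A^1$, the exceptional divisor is $s=0$. The function $t_i$ becomes $s^{a_i}t_i(w)$, where $a_i\geq0$ is its weight.

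The open substack $X_{<\tau}=W^*$ of $X_1$ pulls back to $W^*\times\mathbb G_m$, which maps to it by the action. The action and the projection induce maps $W^*\times\mathbb G_m\to\mathfrak M$ that differ by translation under $T$. By Corollary 4.4, the subscheme $V(\mathcal I_n^{\tau_j})$ therefore pulls back to $V(\mathcal I_n^{\tau_j})\times\mathbb G_m$ for every $j\ge2$.

Let $W^*=W_1^*\leftarrow\cdots\leftarrow W_r^*$ be the sequence attached to $W^*$ and $\tau_2,\dots,\tau_r$. The scheme $W^*$ is versal and has smaller types, so the induction hypothesis applies to it. Schematic closure commutes with flat pull-back, and the closure of $F\times\mathbb G_m$ is $\overline F\times\mathbb A^1$ for any subscheme $F$. It follows, successively for $j=2,\dots,r$, that the centers correspond and that
$$X_j\times_{X_1}(W^*\times\mathbb A^1)\simeq W_j^*\times\mathbb A^1.$$
This proves (1). For (2), take the charts $Z\times\mathbb A^1$, where $Z$ is a chart of $W_r^*$, and put $s_1=s$. ∎

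### 5.2. Proof of Theorem 1.2

Suppose first that $\Lambda$ is finitely generated over $\mathbb Z$. The stacks $X_r$ attached to the quasi-compact open substacks of $\mathfrak M$ are compatible with restriction. They glue to a proper $T$-equivariant morphism $\mathfrak M^{\log}\to\mathfrak M$, which is an isomorphism over $\mathfrak M^\circ$.

On a chart $Z$, the boundary is $\prod t_i'\prod s_j=0$. It is the union of globally defined smooth divisors: the exceptional divisors, and the closures of the loci $t_i=0$ in $\mathfrak M^\circ$. By (5.2),
$$d\log t_i=d\log t_i'+\sum_ja_{ij}\,d\log s_j.$$
These forms are independent because $(t',s)$ is smooth. So $\mathfrak M^{\log}$ is log smooth over $B$.

In general, $C$ descends to a finitely generated subring of $\Lambda$, and we take the base change of the model just constructed. Properness and log smoothness are preserved. The ideals $A_{\ge n}$ are direct summands of $A$ as modules over the base. By Proposition 5.1(1), each weighted blow-up therefore commutes with this base change. ∎

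# Part 3. Applications

## 6. Projective and semi-stable models

By base change, we may again assume that $\Lambda$ is finitely generated over $\mathbb Z$.

### 6.1. Projective resolutions

We use Bergh's destackification theorem [Be, Theorem 1.2 and Definition 2.3] in the following form.

> Let $\mathcal X$ be a smooth tame stack of finite presentation over $\Lambda$, with diagonalizable stabilizers that are generically trivial on each fiber. Let it carry an ordered relative simple normal crossings divisor. There is a sequence $\mathcal X'\to\mathcal X$ of blow-ups in smooth centers having normal crossings with the divisor, and of root stacks along its components. The coarse space of $\mathcal X'$ is smooth over $\Lambda$ with a relative simple normal crossings divisor, and $\mathcal X'$ is a root stack along that divisor. The sequence is functorial for base change and for smooth stabilizer-preserving morphisms.

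*Proof of Theorem 1.3.* Let $X\to\mathfrak U$ be smooth with $X$ affine. The stabilizers of $\mathcal X=X_r$ are finite subgroup schemes of $\mathbb G_m^r$, and they are trivial off the boundary. Apply Bergh's theorem to $\mathcal X$ and its ordered boundary, and let $N$ be the resulting coarse space.

The interior of $\mathcal X$ is smooth and stabilizer-preserving over $\Lambda$, and has empty boundary. By functoriality it is not modified.

Again by functoriality, the spaces $N$ descend to a morphism $\mathfrak N\to\mathfrak U$. On relative coarse spaces, every step is the Proj of a graded algebra of finite type. So this morphism is projective. If $\mathfrak U$ is $T$-stable, the same construction applies to $[\mathfrak U/T]$ and pulls back to this one.

Each $t_i$ remains a unit times a boundary monomial under the blow-ups and root stacks. The same then holds on $N$, since $t_i$ is invariant under the groups of roots of unity. It remains to prove that the forms $d\log t_i$ are independent. For this we may pass to a geometric fiber, over a field $k$.

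Near a closed point, $\mathcal X$ has étale stabilizer-preserving coordinates in $[\mathbb A^m/\mu]\times\mathbb A^l$, with $\mu$ finite diagonalizable [Be, §5]. The boundary is a union of coordinate hyperplanes. We arrange that $x_1,\dots,x_m$ are the coordinates that define a boundary component or have nontrivial character. Call the others $y_1,\dots,y_l$.

Write $t_i=u_ix^{a_i}$. The unit $u_i$ is an eigenfunction that does not vanish at the fixed point, so it is invariant. Hence $a_i$ lies in the lattice $\Xi\subset\mathbb Z^m$ of invariant monomials. Let $\beta_i\in k^l$ be the vector of logarithmic $y$-derivatives of $u_i$ at the origin.

By invariance, $du_i$ involves $dx_j$ at the origin only for boundary coordinates $x_j$. These differentials vanish in the logarithmic fiber. Log smoothness of $\mathcal X$ therefore says that the vectors
$$(a_i,\beta_i)\in(\mathbb Z^m\otimes k)\oplus k^l$$
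are independent. They are then also independent in $(\Xi\otimes k)\oplus k^l$.

By functoriality, the destackification of $[\mathbb A^m/\mu]$ is equivariant for the torus. Thus $N$ is étale locally the product of $\mathbb A^l$ and a smooth toric variety with character lattice $\Xi$. Its boundary is part of the toric boundary.

At a point above the origin, every nonconstant invariant monomial on $\mathbb A^m$ vanishes. So does its differential, as a form with logarithmic poles along the full toric boundary. In the fiber of that bundle of forms, $d\log t_i$ is therefore $(a_i,\beta_i)\in(\Xi\otimes k)\oplus k^l$. These vectors are independent. Hence the forms $d\log t_i$ are also independent in $\Omega^1(\log\partial)$. ∎

### 6.2. Semi-stable models

We use [KKMS, Chapter III, Theorem 4.1]: for every rational polytope $\Pi$, some multiple $d\Pi$ is a lattice polytope with a regular unimodular triangulation.

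*Proof of Corollary 1.4.* Take $\mathfrak N\to\mathfrak U$ as in Theorem 1.3. Write its boundary as a union of connected smooth divisors $D_1,\dots,D_r$, and let $\operatorname{div}t_i=\sum_ja_{ij}D_j$.

The boundary is the zero set of $\prod t_i$, so every column of the nonnegative matrix $a$ is nonzero. By adjoining empty divisors, we arrange that the standard basis vectors occur among the columns. Then $a:\mathbb Z^r\to\mathbb Z^I$ is surjective, and $\Gamma=\ker(\mathbb G_m^r\to\mathbb G_m^I)$ is a torus.

The divisors $D_j$ and the functions $t_i$ define a morphism
$$\mathfrak N\longrightarrow[\mathbb A^r/\mathbb G_m^r]\times_{[B/\mathbb G_m^I]}B=[\mathbb A^r/\Gamma].\tag{6.1}$$
Both sides are smooth over $[\mathbb A^r/\mathbb G_m^r]$. On a chart of the source, the relative cotangent bundle is $\Omega^1(\log\partial)$. On the target, it has the basis $d\log t_i$. So (6.1) is smooth.

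The set $\Pi=\{x\in\mathbb R^r_{\ge0}:a(x)=c\}$ is a nonempty rational polytope. Choose $d$ and a triangulation of $d\Pi$ as above. The cones over its simplices form a fan in the lattice
$$\{(x,h)\in\mathbb Z^r\times\mathbb Z:\ a(x)=hdc\}.$$
Let $Z$ be the associated toric scheme over $\Lambda$. It is smooth by unimodularity. The character $h$ defines a function $z$ on $Z$ that vanishes to order one along every toric divisor.

The support of the fan is the intersection of the real span of this lattice with the positive orthant. Since the triangulation is regular, the $\Gamma$-equivariant map
$$Z\longrightarrow\mathbb A^r\times_B\mathbb A^1$$
is projective. Here $\mathbb A^1\to B$ is $z\mapsto(z^{dc_i})_i$. The map is an isomorphism over $z\ne0$, where both sides are the open torus.

Put $\mathfrak U^{\rm ss}=\mathfrak N\times_{[\mathbb A^r/\Gamma]}[Z/\Gamma]$. It is projective over $\mathfrak U_{dc}$ and isomorphic to it over $z\neq0$. By (6.1) it is smooth over $[Z/\Gamma]$. Hence it is smooth over $\Lambda$, and $z=0$ is a relative simple normal crossings divisor with all multiplicities one. ∎
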